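\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\On}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bdry}{\partial}

\begin{document}
\title[Algebraic concordance and infection]{Linear independence of iterated infections from the algebraic concordance classes of the infecting knots}
\author{Claude}
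\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of knots are sent, by every $n$-fold iterate of doubly anisotropic infections, to linearly independent sets modulo $(n.5)$-solvable knots. They are the sets whose members are distinct and nonzero in the rational algebraic concordance group. The obstruction is a Witt class over a new localization of a solvable group ring, and it needs no signature or $\rho$-invariant. A refinement shows that rationally slice knots generate a subgroup of infinite rank in $\F_n/\F_{n.5}$ for every $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are \textbf{concordant} if they cobound a locally flat annulus in $S^3\times[0,1]$, and the knots concordant to the unknot are the \textbf{slice} knots. Connected sum makes the concordance classes into an Abelian group $\C$. Cochran, Orr and Teichner \cite{COT} filter this group by the subgroups of \textbf{$(h)$-solvable} knots,
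\[
\dots\subseteq\F_{n.5}\subseteq\F_n\subseteq\dots\subseteq\F_{0.5}\subseteq\F_0\subseteq\C .
\]
A knot lies in $\F_0$ when its Arf invariant vanishes and in $\F_{0.5}$ when it is algebraically slice.

Knots deep in this filtration are built by iterated infection. Cochran--Harvey--Leidy \cite{CHL09,CHL11}, Cha \cite{Cha14} and Cha--Kim \cite{CK24} prove that such knots are linearly independent for increasingly general operators. Their hypotheses concern the Tristram--Levine signatures of the deepest infecting knots. Davis \cite{Davis} allows these signatures to vanish. He asks instead that the metabelian invariant $\rho^1$ be nonzero, and after $n$ infections he obtains independence modulo $\F_{n+1.5}$. We show that for his operators the rational algebraic concordance class of the deepest knot survives modulo $\F_{n.5}$, even when that class has finite order.

Write $M(K)$ for zero surgery on $K$, $\Delta_K$ for its Alexander polynomial, $A_0(K)$ for its rational Alexander module and $Bl$ for the Blanchfield form. Let $R$ be a slice knot and $\eta$ an unknotted curve having linking number zero with $R$. The infection of $R$ along $\eta$ by $J$ is denoted $R_\eta(J)$. Following \cite{Davis}, $(R,\eta)$ is \textbf{doubly anisotropic} if $\eta\in A_0(R)$ is not a sum $x+y$ with $Bl(x,x)=Bl(y,y)=0$. A \textbf{doubly anisotropic operator of depth $n$} is a composition of $n$ such maps $R_\eta$, not necessarily equal. We always take $n\ge1$.

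A knot is \textbf{rationally algebraically slice} if its $(c,1)$-cable is algebraically slice for some $c\ge1$. Equivalently, its Blanchfield form acquires a Lagrangian after some substitution $t\mapsto t^c$. This says that the knot is zero in the rational algebraic concordance group \cite{Cha07}.

\begin{theorem}\label{main}
For a possibly infinite set of knots $\{K_i\}$ and any $n\ge1$, the following are equivalent.
\begin{enumerate}
\item No $K_i$, and no $K_i\#-K_j$ with $i\ne j$, is rationally algebraically slice.
\item For every doubly anisotropic operator $P$ of depth $n$, the knots $P(K_i)$ are linearly independent in $\C/\F_{n.5}$.
\end{enumerate}
\end{theorem}

The index $n.5$ cannot be lowered, since $P(K)\in\F_n$ when $K$ has Arf invariant zero. The $K_i$ need not be independent, and their Alexander polynomials need not be coprime. For example, if $K$ has infinite algebraic order then the knots $P(kK)$, $k\ne0$, are independent. Livingston \cite{Liv} found examples of this kind of rank expansion in $\C$ using Casson--Gordon invariants.

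In \cite[Theorem 1.1]{Davis} the operator may vary with $i$. The hypotheses there are that (1) the $\Delta_{K_i}$ are pairwise \textbf{strongly coprime}, meaning that $\Delta_{K_i}(t^k)$ and $\Delta_{K_j}(t^l)$ are coprime for $i\neq j$ and $k,l\ne0$; (2) the signature integrals vanish; (3) the prime summands of $K_i$ have square-free Alexander polynomials; and (4) $\rho^1(K_i)\ne0$. As in \cite[Corollary 5.2]{Davis}, the irreducible factors in (3) are understood to be symmetric. The next theorem contains that result (Remark~\ref{recover}). It removes (2) altogether. For knots which are not rationally algebraically slice it also removes (3) and (4), and replaces $n+1.5$ by $n.5$.

\begin{theorem}\label{varying}
Let the knots $K_i$ have pairwise strongly coprime Alexander polynomials, and let each $P_i$ be a doubly anisotropic operator of depth $n$. Consider a finite sum $\#_i\,z_iP_i(K_i)$ with every $z_i\ne0$.
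\begin{enumerate}
\item If it is $(n.5)$-solvable, then every $K_i$ is rationally algebraically slice.
\item If it is $(n+1.5)$-solvable, then in addition every $K_i$ has a vanishing first-order signature.
\end{enumerate}
\end{theorem}

A particular operator can see more than the rational algebraic concordance class. We do not determine how much in general, but we can treat all quadratic Alexander polynomials. Let $\Delta_k(t)=k(1-t)^2+t$, the Alexander polynomial of the twist knot $T_k$.

\begin{theorem}\label{torsion}
Let $P$ be a composition of $n$ infections of slice knots along generators of their integral Alexander modules. Suppose that the module is $\Z[t^{\pm1}]/(t^2-3t+1)^2$ for the innermost infection and $\Z[t^{\pm1}]/(t^2-t+1)^2$ for the others. For each integer $k$ such that $1-4k$ is not a square, let $K_k$ be any knot with Alexander polynomial $\Delta_k$. Then the knots $P(K_k)$ are linearly independent in $\C/\F_{n.5}$.
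\end{theorem}

Thus $P$ sends the figure-eight knot to a knot of infinite order. It follows that rationally slice knots generate a subgroup of infinite rank in each $\F_n/\F_{n.5}$ (Corollary~\ref{rational}). Hom, Kang, Park and Stoffregen \cite{HKPS} found rationally slice knots of infinite order in the smooth concordance group. We know of no earlier topological examples.

Invariants other than signatures were used at the metabelian level by Gilmer and Livingston \cite{GL}. For links, Cha and Kim \cite{CK08} showed that a knot with a slice iterated Bing double is algebraically slice. Our tower of cobordisms and our use of isotropy come from \cite{CHL09,Davis}, and the comparison of infecting curves by their Blanchfield self-linking appears in \cite{Franklin}. The main new ingredients are Theorems~\ref{nagata} and~\ref{obstruction}.

\subsection{Outline of the paper}
Section~\ref{background} collects background, and Section~\ref{examples} gives explicit families. In Section~\ref{localization} we localize a crossed product so that it becomes a principal ideal domain while keeping the primes of its base ring. In Section~\ref{anisotropy} we show that anisotropic forms stay anisotropic over this ring, which gives the obstruction. Theorems~\ref{main} and~\ref{varying} are proved in Section~\ref{main section}, and Theorem~\ref{torsion} in Section~\ref{torsion section}.

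\section{Background: Blanchfield forms, solutions and $\rho$-invariants}\label{background}

Modules are right modules, and $x^g=g^{-1}xg$. The field $\FF$ is $\Q$ or $\Z/2$; the latter is needed only for Section~\ref{torsion section}. A submodule $X$ is \textbf{isotropic} if $X\subseteq X^\perp$ and \textbf{Lagrangian} if $X=X^\perp$. An ideal is \textbf{symmetric} if the involution preserves it. We use the classical facts that $K$ is algebraically slice exactly when $A_0(K)$ has a Lagrangian, and that $K$ is algebraically concordant to its reverse.

A group is \textbf{PTFA} if it has a finite normal series with torsion-free Abelian (TFA) quotients. A \textbf{crossed product} $D*G$ is a $G$-graded ring with identity component $D$ and a unit in every component. If $D$ is an Ore domain and $G$ is PTFA then $D*G$ is an Ore domain, being built by skew Laurent extensions and directed unions. For $\Gamma$ PTFA let $\K(\Gamma)$ be the skew field of fractions of $\FF[\Gamma]$. By Strebel \cite{Strebel}, a map of free $\FF[\Gamma]$-modules is injective if its augmentation is. So every finite free chain complex $C$ satisfies
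\begin{equation}\label{strebel}
\dim H_i(C\otimes\K(\Gamma))\le\dim H_i(C\otimes\FF).
\end{equation}
Working relative to a meridian and using duality, we see that $M(K)$ and slice disk exteriors are $\K(\Gamma)$-acyclic whenever the meridian is nontrivial in $\Gamma$.

\subsection{Blanchfield forms}
Let $\Sn$ be an Ore domain with involution and $\K$ its skew field of fractions. Let $W$ be a compact oriented 4-manifold with an involution-preserving map $\Z[\pi_1W]\to\Sn$, and suppose $H_*(\bdry W;\K)=0$. Then $H_2(W;\K)=H_2(W,\bdry W;\K)$ has a nonsingular intersection form $\lambda$. The module $H_1(\bdry W;\Sn)$ has a Blanchfield form with values in $\K/\Sn$, which is nonsingular if $\Sn$ is a principal ideal domain (PID) \cite[Theorem 2.13]{COT}. Up to an overall sign,
\begin{equation}\label{boundary}
Bl(\bdry x,\bdry y)\equiv\lambda(x,y)\pmod{\Sn}\qquad\text{for }x,y\in H_2(W,\bdry W;\Sn).
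\end{equation}
Suppose that on a boundary component $M(K)$ the coefficients factor through an embedding $\FF[t^{\pm1}]\to\Sn$. This embedding is flat, so with $A_0(K)$ taken over $\FF$ we have (compare \cite{Leidy})
\begin{equation}\label{induced}
H_1(M(K);\Sn)=A_0(K)\otimes\Sn,\qquad Bl(x\otimes r,y\otimes s)=\bar r\,Bl(x,y)\,s .
\end{equation}

The next lemma is a form of \cite[Theorem 4.4]{COT}.

\begin{lemma}\label{lagrangian}
If $\Sn$ is a PID and $\lambda$ has a Lagrangian, then so does $H_1(\bdry W;\Sn)$.
\end{lemma}
\begin{proof}
Let $U\subseteq H_2(W,\bdry W;\Sn)$ be the preimage of the Lagrangian. By \eqref{boundary}, $\bdry U$ is isotropic. Let $y\in(\bdry U)^\perp$. Duality and universal coefficients give a nonsingular linking pairing between the torsion of $H_2(W,\bdry W;\Sn)$ and that of $H_1(W;\Sn)$, under which $x$ and the image of $y$ pair to $\pm Bl(\bdry x,y)$. Since $U$ contains the torsion, $y$ dies in $W$. Write $y=\bdry z$.

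By \eqref{boundary}, $\lambda(z,-)$ maps $U$ into $\Sn$. The quotient by $U$ is finitely generated and torsion-free, hence free, so this functional extends to $H_2(W,\bdry W;\Sn)$. By duality and universal coefficients the extension is $\lambda(w,-)$ for some $w\in H_2(W;\Sn)$. Then $z-w$ annihilates the Lagrangian, so it lies in $U$, and $y=\bdry(z-w)\in\bdry U$.
\end{proof}

\subsection{Solutions and infection}
For an integer $h\geq 0$, a knot $K$ is $(h.5)$-solvable if $M(K)$ bounds an \textbf{$(h.5)$-solution} $V$ \cite{COT}. This is a spin 4-manifold with $H_1(M(K))\cong H_1(V)$ for which $H_2(V)$ has a basis $\ell_1,\dots,\ell_\nu,d_1,\dots,d_\nu$ of the following kind. The $\ell_i$ lift to the cover corresponding to $\pi_1(V)^{(h+1)}$, where $\lambda(\ell_i,\ell_j)=0$. The $d_i$ lift to the cover corresponding to $\pi_1(V)^{(h)}$, where $\lambda(\ell_i,d_j)=\delta_{ij}$.

Let $E$ be a slice disk exterior for $R$. Glue a neighborhood of $\eta\subset\bdry E$ to the surgery solid torus in $M(J)\times\{0\}\subset M(J)\times[0,1]$. The result is a cobordism $Z$ from $M(R_\eta(J))$ to $M(J)$ in which $\eta$ is homotopic to the meridian of $J$. By Mayer--Vietoris, $H_1(M(R_\eta(J)))\cong H_1(Z)$, the boundary carries $H_2(Z)$, and $H_1(Z;\FF[t^{\pm1}])=H_1(E;\FF[t^{\pm1}])$. So under the usual isometry $A_0(R_\eta(J))\cong A_0(R)$, the kernel of the map to $H_1(Z;\FF[t^{\pm1}])$ is
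\[
Y=\ker\big(A_0(R)\to H_1(E;\FF[t^{\pm1}])\big).
\]
This submodule is isotropic by \eqref{boundary}.

\begin{lemma}\label{solvable}
Let $P$ be a doubly anisotropic operator of depth $n$. If $K\#-K'\in\F_h$ with $h=0$ or $0.5$, then $P(K)\#-P(K')\in\F_{n+h}$.
\end{lemma}
\begin{proof}
We follow \cite[Proposition 3.1]{COT2}. Put $J=K\#-K'$. The knot in question is concordant to $P(K'\#J)\#-P(K')$. This is the infection by $J$ of the slice knot $P(K')\#-P(K')$ along a meridian of the first copy of $K'$, a curve in the $n$th derived subgroup of the knot group. Cap the corresponding $Z$ with an $(h)$-solution $V$ for $J$. Then $H_2(Z\cup V)=H_2(V)$. Since the infecting curve generates $H_1(V)$, induction along the derived series shows that $\pi_1V$ maps into $\pi_1(Z\cup V)^{(n)}$. Hence $Z\cup V$ is an $(n+h)$-solution.
\end{proof}

\subsection{First-order signatures}
These are used only for Theorem~\ref{varying}(2). If $\pi_1W\to\Gamma$ is a PTFA coefficient system, $\sigma(W)=0$, and $\lambda$ has a Lagrangian over $\K(\Gamma)$, then the von Neumann $\rho$-invariants of the components of $\bdry W$ sum to zero. Each of them depends only on the kernel of the coefficient system on that component \cite[Section 5]{COT}. Abelianization gives $\rho^0(K)$, the integral of the Tristram--Levine signature \cite[Proposition 5.1]{COT2}. It is unchanged by $(c,1)$-cabling, so it vanishes on rationally algebraically slice knots.

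For an isotropic $X\subseteq A_0(K)$, the \textbf{first-order signature} $\rho^1_X(K)$ of \cite{CHL09} is the $\rho$-invariant of the quotient of $\pi_1M(K)$ by the kernel of $\pi_1M(K)^{(1)}\to A_0(K)/X$. The choice $X=0$ gives $\rho^1(K)$.

\begin{remark}\label{recover}
Under Davis's hypothesis (3), no prime summand of $K$ has a nonzero isotropic submodule \cite[Corollary 5.2]{Davis}. Any isotropic $X$ then meets the module of each summand trivially. By additivity \cite[Lemma 2.3]{CHL09}, $\rho^1_X(K)$ is the sum of the $\rho^1$-invariants of the summands, and so equals $\rho^1(K)$. Thus Theorem~\ref{varying} implies \cite[Theorem 1.1]{Davis}.
\end{remark}

\section{Explicit linearly independent families}\label{examples}

Let $\Q[t^\Q]=\bigcup_c\Q[t^{\pm1/c}]$. For $\Delta_k(t)$, the following computation is close to those in \cite{BD,Lee}.

\begin{lemma}\label{capelli}
Suppose $1-4k$ is not a square. Then $\Delta_k(-t)$ lies in a symmetric maximal ideal of $\Q[t^\Q]$. If also $-k$ is not a square, then so does $\Delta_k(t)$.
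\end{lemma}
\begin{proof}
If $k>0$ the roots have the form $e^{i\theta}$, and we take the kernel of $t^r\mapsto e^{ir\theta}$.

If $k<0$, a root $\alpha$ of $\Delta_k$ is a positive element of norm $1$ in a real quadratic field, and $\alpha+\alpha^{-1}=2-1/k$. Suppose $\alpha=\xi^2$ in that field. If $\xi$ has norm $1$, then $(\xi+\xi^{-1})^2=(1-4k)/(-k)$ is a rational square, which is false. So $\xi$ has norm $-1$, and $(\xi-\xi^{-1})^2=-1/k$ is a rational square. In particular $\alpha\ne4x^4$, since $2x^2$ has positive norm.

So in each case of the lemma the root $\zeta=\mp\alpha$ has neither of the forms $x^2$ and $-4x^4$. Write $\zeta=\omega^m$ with $m$ maximal. Then $m$ is odd, $\omega$ has norm $1$, and $\omega$ is neither a proper power nor of the form $-4x^4$. By Capelli's criterion \cite[Theorem VI.9.1]{Lang} every $X^c-\omega$ is irreducible over the quadratic field. If $f$ is the minimal polynomial of $\omega$, then $f$ is symmetric and every $f(X^c)$ is irreducible over $\Q$. Take the ideal generated by $f(t^{1/m})$.
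\end{proof}

\begin{corollary}\label{twist}
Let $P$ be any doubly anisotropic operator of depth $n$. The knots $P(T_k)$, where neither $1-4k$ nor $-k$ is a square, are linearly independent in $\C/\F_{n.5}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{capelli}, each $\Delta_k(t^c)$ has a symmetric irreducible factor. This factor is simple, and it does not divide $\Delta_l(t^c)$ for $l\ne k$. So the cables of $T_k$ and of $T_k\#-T_l$ fail the Fox--Milnor condition, and Theorem~\ref{main} applies.
\end{proof}

Davis treats $k=-x^2-x-1$, $x\ge2$, modulo $\F_{n+1.5}$. The range in Corollary~\ref{twist} cannot be enlarged. If $1-4k$ is a square then $T_k$ is algebraically slice. If $k=-u^2$ then $\Delta_k(t^2)$ is the product of the coprime factors $t\pm u(1-t^2)$, which the involution exchanges up to units, so $T_k$ is rationally algebraically slice.

Theorem~\ref{torsion} recovers the values $k=-u^2$ for special operators. For its base knots one may take $10_{137}$ and $8_{20}$. These are ribbon knots with the required Alexander polynomials, and their modules are cyclic because they have unknotting number one. Every element of the module is represented by an unknotted curve, and a generator is doubly anisotropic by \cite[Proposition 3.2]{Davis}.

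\begin{corollary}\label{rational}
For every $n\ge1$ there are infinitely many knots which are slice in rational homology balls and linearly independent in $\F_n/\F_{n.5}$.
\end{corollary}
\begin{proof}
The amphichiral genus one two-bridge knot $J_u$ with Alexander polynomial $\Delta_{-u^2}$ is rationally slice \cite[Theorem 4.16]{Cha07}. Infecting along a rational concordance shows that $P(J_u)$ is rationally slice too. For even $u>0$ the Arf invariant of $J_u$ vanishes, so $P(J_u)\in\F_n$ by Lemma~\ref{solvable}. Since $1+4u^2$ is not a square, Theorem~\ref{torsion} applies.
\end{proof}

\begin{remark}
In Theorem~\ref{main}, double anisotropy cannot be weakened to the condition $Bl(\eta,\eta)\ne0$ of \cite{CK24}. Take the genus one surface for $9_{46}$ with two untwisted, unknotted bands, and let $R$ be the result of tying $-K$ into the first band. Let $\eta$ encircle both bands once. Then $Bl(\eta,\eta)$ has poles at $2$ and $1/2$. The second band shows that $R$ is slice. The first band of $R_\eta(K)$ has core $K\#-K$, so $R_\eta(K)$ is slice as well.
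\end{remark}

\section{Nagata localizations of crossed products}\label{localization}

A PID here is a domain, possibly noncommutative, whose left ideals and right ideals are all principal. We recall some facts from \cite{Cohn}. An element $p$ of a PID $D$ is an \textbf{atom} (is irreducible) exactly when $D/pD$ is simple and $p\neq0$. Every nonzero nonunit $f$ is a product of atoms $p_i$, and the $D/p_iD$ are the composition factors of $D/fD$. Elements $f,f'$ are \textbf{similar} if $D/fD\cong D/f'D$. This relation is left-right symmetric.

We call an overring $\Rn$ of an Ore domain $B$ a \textbf{localization} of $B$ if each of its elements is both a left and a right fraction with denominator in $B\cap\Rn^\times$. All localizations lie in the skew field of $B$. Taking common denominators shows that a localization of a localization is a localization.

\begin{definition}
Let $D$ be a PID with skew field of fractions $F$, let $G$ be PTFA, and let $B=D*G$. A localization $\Rn$ of $B$ is a \textbf{Nagata localization} if
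\begin{enumerate}
\item[(N1)] $\Rn$ is a PID;
\item[(N2)] $\Rn\cap(F*G)=B$;
\item[(N3)] every atom of $D$ is an atom of $\Rn$, and every atom of $\Rn$ is similar to an atom of $D$.
\end{enumerate}
\end{definition}

For a commutative polynomial ring this is Nagata's ring $D(t)$, in which the primitive polynomials are inverted.

\begin{theorem}\label{nagata}
Every such $B$ has a unique Nagata localization.
\end{theorem}

The definition is left-right symmetric. So by uniqueness, $\Rn$ is preserved by every automorphism or involution of $B$ that preserves $D$.

\begin{lemma}\label{functorial}
Let $H$ be normal in $G$. If $\Rn_H$ and $\Rn_G$ are Nagata localizations of $D*H$ and $B=D*G$, then $\Rn_H\subseteq\Rn_G$. In particular Nagata localizations are unique.
\end{lemma}
\begin{proof}
Let $S=(D*H)\cap\Rn_H^\times$. Assume first that $S$ is invariant under conjugation by the homogeneous units of $B$. Then $S$ is an Ore set in $B$. Let $p$ be any atom of $D$. By (N2), $(D*H)/p(D*H)$ embeds in $\Rn_H/p\Rn_H$, so the elements of $S$ act injectively on it. They therefore act injectively on $B/pB$, which is a direct sum of translates of this module.

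Suppose $f\in S$ is not a unit of $\Rn_G$. By (N3), $\Rn_G/f\Rn_G$ maps onto $\Rn_G/p\Rn_G$ for some atom $p$ of $D$. The image $x$ of $1$ is nonzero and satisfies $xf=0$. Choose $s\in B\cap\Rn_G^\times$ with $xs\in B/pB\subseteq\Rn_G/p\Rn_G$. The Ore condition gives $sf'=fs'$ with $f'\in S$. Then $xs\neq0$ and $xsf'=0$, a contradiction. So $\Rn_H\subseteq\Rn_G$.

The invariance of $S$ is automatic when $H=G$, and this case proves uniqueness. Uniqueness for $D*H$ then gives the invariance in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nagata}]
It remains to prove existence.

\emph{Step 1: $G=\Z$.} Here $B=D[t^{\pm1};\sigma]$. Call an element \emph{monic} if its top coefficient is a unit. We first invert the monic elements, as in \cite{RSS}. Let $B^-$ be the Noetherian subring generated by $D$ and $t^{-1}$. Given a nonzero right ideal $I$ of $B$, choose $f\in I$ whose top coefficient generates the right ideal of top coefficients of $I$. Long division gives $I=fB+(I\cap B^-)$, so $I/fB$ is a Noetherian $B^-$-module. For $x\in I/fB$ the increasing chain $xt^jB^-$ stabilizes. Hence $xt^{j+1}\in xt^jB^-$ for some $j$, and a monic element kills $x$.

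Taking $I=B$ and $f$ any monic element gives the right Ore condition, and the left one is symmetric. Let $\Rn'$ be the resulting localization. Taking $I$ arbitrary gives $I\Rn'=f\Rn'$, and likewise on the left, so $\Rn'$ is a PID. It embeds in the Laurent series ring $D((t^{-1};\sigma))$, which gives (N2). An element of $\Rn'$ is a unit exactly when the top coefficient of its series is a unit. Top coefficients multiply, up to $\sigma$, so the atoms of $D$ are atoms of $\Rn'$.

Let $\Sigma$ consist of the nonzero elements of $\Rn'$ with no atomic factor similar to an atom of $D$. For $f\in\Sigma$ and $b\in\Rn'$, write $\{x: bx\in f\Rn'\}=f'\Rn'$. Then $\Rn'/f'\Rn'$ embeds in $\Rn'/f\Rn'$, so $f'\in\Sigma$. Thus $\Sigma$ is a right Ore set, and by symmetry a left one. Put $\Rn=\Rn'\Sigma^{-1}$, which is a PID. For $0\ne d\in D$, comparing composition factors shows that $\Sigma$ acts injectively on $\Rn'/d\Rn'$. So $d\Rn\cap\Rn'=d\Rn'$, and (N2) persists. A simple module localizes to a simple module or to zero, and the survivors are exactly those defined by atoms of $D$. This is (N3).

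\emph{Step 2: extensions.} Suppose $H$ is normal in $G$ and the theorem holds for $H$ and $G/H$ over all PIDs. By uniqueness $\Rn_H$ is invariant under conjugation by homogeneous units. So it generates with $B$ a crossed product $\Rn_H*(G/H)$, which is a localization of $B$. Let $\Rn$ be its Nagata localization. Conditions (N1) and (N3) follow at once. An element of $\Rn\cap(F*G)$ lies in $\Rn_H*(G/H)$ by (N2) for $G/H$, and then its coefficients lie in $D*H$ by (N2) for $H$. In particular the theorem holds for $\Z^r$.

\emph{Step 3: $G$ is TFA.} By Lemma~\ref{functorial} the rings $\Rn_H$, for $H\le G$ finitely generated, form a directed system. Their union $\Rn$ is a localization of $B$ satisfying (N2), and its finitely generated one-sided ideals are principal. An atom of $\Rn_H$ is similar to an atom of $D$, so it stays an atom in each larger $\Rn_{H'}$ and hence in $\Rn$. This gives (N3), and shows that every nonzero nonunit $f\in\Rn$ is a product of atoms. Each atom generates a maximal one-sided ideal, because finitely generated one-sided ideals are principal. So $\Rn/f\Rn$ and $\Rn/\Rn f$ have finite length. Thus $\Rn$ is Noetherian, and so is a PID.

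Steps 2 and 3 and induction on the length of a PTFA series finish the proof.
\end{proof}

\section{Anisotropy and extension of coefficient systems}\label{anisotropy}

In this section $\Gamma$ is a group with a normal subgroup $A$ such that $\Gamma/A$ is PTFA and $A$ is a $\Q$-vector space, written multiplicatively. A line $L\subseteq A$ is \textbf{rigid} if every element of its normalizer $N$ acts on it as the identity or as inversion. Fix a rigid line $L$ and $1\ne\tau\in L$. Then $\Q[L]$ is the union of the rings $\Lambda_i=\Q[\tau^{\pm1/i!}]$.

\subsection{The ring associated with a prime}\label{ring}
Let $\p$ be a symmetric maximal ideal of $\Q[L]$, and let $p$ generate $\p\cap\Lambda_1$. Since $p$ is square-free in every $\Lambda_i$, the ring $\On=\Q[L]_\p$ is a discrete valuation ring with uniformizer $p$. Let $v$ be its valuation and $\kappa$ its residue field.

Expand $f\in\Q[A]$ as $\sum f_xx$, with $f_x\in\Q[L]$ and $x$ in a complement of $L$, and set $v(f)=\min v(f_x)$. By Gauss's lemma this is a valuation. It is invariant under the involution and, by rigidity, under $N$. So each conjugate $L'=L^g$ carries a well-defined valuation $v_{L'}$. For $f\ne0$,
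\begin{equation}\label{support}
v_{L'}(f)=0\text{ unless two elements of the support of $f$ agree modulo $L'$.}
\end{equation}
Let $D$ be obtained from $\Q[A]$ by inverting the elements on which every $v_{L'}$ vanishes. It contains $\On$, and is invariant under $\Gamma$ and the involution.

\begin{lemma}\label{D}
The ring $D$ is a PID, and $p$ is an atom of $D$.
\end{lemma}
\begin{proof}
If $v(f)>0$ then every $f_x\in p\On$, so $f\in pD$. The same holds for the conjugate lines. By \eqref{support}, every nonzero element of $D$ is therefore a unit times a finite product of conjugates of $p$, and divisibility is measured by the valuations. Let $f,f'\in\Q[A]$ be nonzero. By \eqref{support}, only finitely many $v_{L'}$ can be positive on a nonzero element of their $\Q$-span. So for all but finitely many $r\in\Q$ we have $v_{L'}(f+rf')=\min(v_{L'}(f),v_{L'}(f'))$ for every $L'$. Then $f+rf'$ generates the ideal $(f,f')$. A factorial domain with this property is a PID.
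\end{proof}

Let $\Rn$ be the Nagata localization of $D*(\Gamma/A)$. It is a PID with involution and a localization of $\Q[\Gamma]$. The functor $-\otimes_\On\Rn$ is exact, and it preserves length by (N3).

\subsection{The inheritance of anisotropy}
Assume now that $\p$ contains $\Delta(\tau)$ for some Alexander polynomial $\Delta$. Then $p(\pm1)\ne0$, so the involution of $\kappa$ is nontrivial and we may normalize $p=\bar p$. Let $u_1,\dots,u_d\in\Q[L]$ satisfy $u_j=\bar u_j$. The elements $p$ and $u_j$ are central in $\Q[N]$. Suppose that the Hermitian form $\sum u_j\bar z_jz_j$ on $\kappa^d$ is anisotropic, that is, has no nontrivial zero.

\begin{lemma}\label{hasse}
The form $\sum u_j\bar z_jz_j$ has no nontrivial zero over the ring $\Q[N]/\p\Q[N]=\kappa*(N/L)$.
\end{lemma}
\begin{proof}
This ring is a domain because $N/L$ is PTFA, so we may assume $d\ge2$. Let $\kappa_i$ be the image of $\Lambda_i$ in $\kappa$, and $\kappa_i^+$ its fixed field. For large $i$ our form is an anisotropic quadratic form in $2d\geq4$ variables over the number field $\kappa_i^+$. The set of places at which it is anisotropic is finite, and is nonempty by the Hasse--Minkowski theorem. These sets form an inverse system, so we can choose compatible places. None of them splits in $\kappa_i$, since otherwise $\bar zz$ would be isotropic. They therefore define an absolute value on $\kappa$ which is invariant under the involution, and so under $N$. The elements of $L$ have absolute value $1$.

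Suppose the absolute value is Archimedean. Then $\kappa\subseteq\mathbb C$, the involution is complex conjugation, and the $u_j$ have the same sign. For $z=\sum c_gg\ne0$ the coefficient of the identity in $\bar zz$ is $\sum|c_g|^2>0$. The claim follows.

Otherwise put $|\sum c_gg|=\max|c_g|$. This is invariant under the involution. It is multiplicative, because the crossed product of the residue field with $N/L$ is a domain. Since $\Delta$ has integer coefficients, $\Delta(\tau)=0$ and $\Delta(1)=\pm1$, we have
\[
|\tau^{1/2}-\tau^{-1/2}|=|\tau-1|=1 .
\]
So the involution acts nontrivially on the residue field of $\kappa_i$ for $i\ge2$. The local quadratic extension is thus unramified, and every unit of its fixed field is a norm. If $|u_j/u_l|=|c|^2$ for some $j\ne l$ and $c\in\kappa$, then $-u_j/u_l$ would be a local norm for large $i$, and the form would be locally isotropic. Hence the nonzero terms $u_j\bar z_jz_j$ have distinct absolute values, and they cannot sum to zero.
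\end{proof}

\begin{proposition}\label{inherit}
If $x_1,\dots,x_d\in\Rn$ and $\sum\bar x_ju_jp^{-1}x_j\in\Rn$, then every $x_j\in p\Rn$.
\end{proposition}
\begin{proof}
Suppose not. The hypothesis depends only on the $x_j$ modulo $p\Rn$, and is preserved when all of them are multiplied on the right by one element. Clearing denominators, we may assume $x_j=\sum_gx_{j,g}g$, with $x_{j,g}\in\Q[A]$ and $g$ in a transversal for $A$ containing $1$. After multiplying by a group element, some $v(x_{j,1})=0$.

Multiply on the right by the product of the $p^g$ over those $g\notin N$ which occur. This product has $v=0$, so the condition on $x_{j,1}$ persists. Since $gp^g=pg$, the terms with $g\notin N$ now lie in $p\Rn$, and we discard them. Thus $x_j\in\Q[N]$, and not all of them lie in $\p\Q[N]$. The hypothesis now reads $p^{-1}\sum u_j\bar x_jx_j\in\Rn$. By (N2) this element lies in $D*(\Gamma/A)$, so $\sum u_j\bar x_jx_j\in\p\Q[N]$. This contradicts Lemma~\ref{hasse}.
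\end{proof}

\subsection{The obstruction}
For $c\ne0$ let $K(c)$ be the $(|c|,1)$-cable of $K$, reversed if $c<0$. Its Blanchfield form is that of $K$ after the substitution $t\mapsto t^c$.

\begin{theorem}\label{obstruction}
Let $W$ be a compact connected oriented 4-manifold with $\bdry W=\bigsqcup_b\epsilon_bM(K_b)$, where $\epsilon_b=\pm1$. Let $\pi_1W\to\Gamma$ send the meridians to nontrivial elements $\mu_b\in A$, and suppose that the intersection form over $\K(\Gamma)$ has a Lagrangian. Let $L$ be a rigid line, and let $\I$ be the set of $b$ for which $\mu_b$ has a conjugate in $L$. Choose $\tau\in L$ and integers $c_b$ so that $\mu_b$ is conjugate to $\tau^{c_b}$ for $b\in\I$. Then
\[
J=\mathop{\#}_{b\in\I}\epsilon_bK_b(c_b)
\]
is rationally algebraically slice.
\end{theorem}
\begin{proof}
Suppose not. Then no $A_0(J)\otimes\Lambda_i$ has a Lagrangian, where $t\mapsto\tau$. The primary parts at nonsymmetric primes pair off to give forms with Lagrangians. So for each $i$ there is a finite nonempty set of symmetric primes of $\Lambda_i$ whose primary parts have no Lagrangian. These sets form an inverse system under contraction. A compatible choice is a symmetric maximal ideal $\p$ of $\Q[L]$ containing $\Delta_J(\tau)$. The form on $H=A_0(J)\otimes\On$ has no Lagrangian, since one would already be defined at a finite stage.

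Let $X\subseteq H$ be a maximal isotropic submodule. Then $H_0=X^\perp/X$ is nonzero and has no nonzero isotropic submodule. It is killed by $p$, for if $p^jH_0=0$ with $j\ge2$ then $p^{j-1}H_0$ is isotropic. After diagonalizing, $H_0=\kappa^d$ with form $p^{-1}\sum u_j\bar z_jz_j$, where the Hermitian form is anisotropic.

Let $\Rn$ be the ring associated with $\p$. A meridian normally generates $\pi_1M(K_b)$, so this group maps into $A$ and \eqref{induced} applies. For $b\notin\I$ the element $\Delta_{K_b}(\mu_b)$ is a unit of $D$ by \eqref{support}. For $b\in\I$ we change base paths so that $\mu_b=\tau^{c_b}$. Then $H_1(\bdry W;\Rn)\cong H\otimes_\On\Rn$ as forms, and by Lemma~\ref{lagrangian} this has a Lagrangian $U$.

Counting lengths gives $(X\otimes\Rn)^\perp=X^\perp\otimes\Rn$. So the image of $U\cap(X^\perp\otimes\Rn)$ is a Lagrangian in $H_0\otimes\Rn=(\Rn/p\Rn)^d$. This module is nonzero, so it contains a nonzero element of self-linking zero. That contradicts Proposition~\ref{inherit}.
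\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{varying}}\label{main section}

Let the $P_i$ be doubly anisotropic operators of depth $n$. Suppose that a nontrivial sum $\#_i\,z_iP_i(K_i)$ has an $(h.5)$-solution $V$, with $h\ge n$. List the summands with multiplicity as $\epsilon_aP_a(K_a)$, where $\epsilon_a=\pm1$. Copies of the same summand have the same sign. Let $K_a^j$ be the result of applying to $K_a$ the innermost $j$ infections of $P_a$.

Attach to $V$ the standard cobordism for a connected sum, made by gluing the manifolds $\epsilon_aM(K_a^n)\times[0,1]$ along neighborhoods of meridians. Call the result $W_0$. For $1\le j\le n$, form $W_j$ by attaching a cobordism $Z$ to each boundary component of $W_{j-1}$, using the same slice disks for equal operators. Then
\[
\bdry W_j=\bigsqcup_a\epsilon_aM(K_a^{n-j}),
\]
and $\sigma(W_j)=0$ by Novikov additivity. We need two lemmas about these manifolds, whose proofs are postponed to Subsection~\ref{proofs}.

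\begin{lemma}\label{tower}
Let $\pi_1W_j\to\Gamma$ be a PTFA coefficient system which is nontrivial on every boundary meridian.
\begin{enumerate}
\item $H_*(W_j;\K(\Gamma))$ is concentrated in degree $2$, where it has dimension $2\nu$.
\item If $\Gamma^{(h+1)}=1$, then $\ell_1,\dots,\ell_\nu$ form a basis of a Lagrangian.
\item If $\Gamma^{(h)}=1$ and $\Sn$ is a localization of $\FF[\Gamma]$ preserved by the involution, then the kernel of $H_1(\bdry W_j;\Sn)\to H_1(W_j;\Sn)$ is isotropic.
\end{enumerate}
\end{lemma}

Call an epimorphism $\pi_1W_j\to\Gamma$ \textbf{admissible} if $\Gamma$ is PTFA, $\Gamma^{(j+1)}=1$, and the boundary meridians map to nontrivial elements of a normal TFA subgroup. The Abelianization $\pi_1W_0\to\Gamma_0=\Z$ is admissible.

An admissible map $\pi_1W_{j-1}\to\Gamma_{j-1}$ is Abelian on each boundary component, so it extends over $W_j$ through the groups $H_1(Z)$. The extension is trivial on $\bdry W_j$. Let $G$ be its kernel. The meridians of $\bdry W_j$ then define classes $\mu_a$ in $H_1(G;\FF)=H_1(W_j;\FF[\Gamma_{j-1}])$, on which $\Gamma_{j-1}$ acts by conjugation. Let $A_j$ be the image of $G$ in $H_1(G;\Q)$, and let $\Gamma_j=\pi_1W_j/\ker(G\to A_j)$. This is an extension of $\Gamma_{j-1}$ by $A_j$.

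\begin{lemma}\label{meridians}
For $1\le j\le n$ the map $\pi_1W_j\to\Gamma_j$ is admissible. Suppose that $P_a=P_b$ and that $\mu_a^r=(\mu_b^g)^s$ in $A_j$, with $g\in\Gamma_{j-1}$ and $r,s$ nonzero integers. Then $|r|=|s|$, and if $a\ne b$ then $\epsilon_a=-\epsilon_b$.
\end{lemma}

Let $\widehat\Gamma$ be the extension of $\Gamma_{n-1}$ by $A=A_n\otimes\Q$ obtained by pushing out $\Gamma_n$. Then $\widehat\Gamma^{(n+1)}=1$, so by Lemma~\ref{tower} the intersection form of $W_n$ over $\K(\widehat\Gamma)$ has a Lagrangian. By Lemma~\ref{meridians} with $a=b$, the line through each $\mu_a$ is rigid. So Theorem~\ref{obstruction} applies to this line. Write $\I_a$ for the resulting set of indices.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1), and suppose that a nontrivial combination of the $P(K_i)$ is $(n.5)$-solvable. Fix $a$. By Lemma~\ref{meridians}, any two members of $\I_a$ have opposite signs. So either $\I_a=\{a\}$, or $\I_a=\{a,b\}$ with $\epsilon_b=-\epsilon_a$ and $\mu_b$ conjugate to $\mu_a^{\pm1}$. In the second case $K_a$ and $K_b$ are different members of the family. Take $\tau=\mu_a$ in Theorem~\ref{obstruction}. It shows that $K_a$ or $K_a\#-K_b$ is rationally algebraically slice, contradicting (1).

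Conversely, suppose that $K_i(c)$ and $K'(c)$ are algebraically concordant, where $K'$ is the unknot or some $K_j$ with $j\ne i$. Let $P$ be any doubly anisotropic operator of depth $n$, with innermost infection $R_\eta$. The map $J\mapsto R_\eta(J(c))$ is infection of $R$ along an unknotted curve representing $c\eta\in A_0(R)$. Since $A_0(R)$ is a $\Q$-vector space, this curve is again doubly anisotropic. So $P'(J)=P(J(c))$ is a doubly anisotropic operator of depth $n$. By Lemma~\ref{solvable}, $P'(K_i)\#-P'(K')\in\F_{n.5}$. As $P'$ sends the unknot to a slice knot, (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{varying}]
Fix $a$. By Lemma~\ref{meridians}, $\I_a$ contains at most one copy of each summand. By Theorem~\ref{obstruction}, $\#_{b\in\I_a}\epsilon_bK_b(cc_b)$ is algebraically slice for some $c$. Its summands have pairwise coprime Alexander polynomials, so a Lagrangian splits over them. Hence $K_a(cc_a)$ is algebraically slice. This proves (1), and shows that every $\rho^0(K_b)$ is zero.

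For (2) take $h=n+1$. We adapt the argument of \cite[Section 7]{Davis}. Let $\Sigma\subseteq\Q[A_n]$ be the multiplicative set generated by the conjugates of $\Delta_{K_b}(\mu_b)$ for all $b\ne a$, and put $\Sn=\Q[\Gamma_n]\Sigma^{-1}$. Each generator of $\Sigma$ is coprime to $\Delta_{K_a}(\mu_a)$. Indeed, either $\mu_b^g$ and $\mu_a$ are linearly independent, or $b\in\I_a$ and the two polynomials are strongly coprime.

Let $X$ be the kernel of $A_0(K_a)\to H_1(W_n;\Sn)$. For $x,y\in X$ write $Bl(x,y)=f/\Delta_{K_a}$. By Lemma~\ref{tower}(3), $f(\mu_a)/\Delta_{K_a}(\mu_a)$ lies in $\Sn$, and so in $\Q[A_n]\Sigma^{-1}$. Coprimality forces $\Delta_{K_a}$ to divide $f$. Thus $X$ is isotropic.

Let $G$ be the kernel of $\pi_1W_n\to\Gamma_n$, and let $\Theta$ be the quotient of $\pi_1W_n$ by the kernel of $G\to H_1(W_n;\Sn)$. It is PTFA and $\Theta^{(n+2)}=1$. On $M(K_a)$ it defines $\rho^1_X(K_a)$. For $b\ne a$ it defines $\rho^0(K_b)=0$, because $H_1(M(K_b);\Sn)=0$. By Lemma~\ref{tower}(2) the signed sum of these invariants is zero. Hence $\rho^1_X(K_a)=0$.
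\end{proof}

\subsection{Proofs of Lemmas~\ref{tower} and~\ref{meridians}}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{tower}]
Write $\K=\K(\Gamma)$. In each $Z$ the meridian of $J$ lies in the normal closure of the meridian of $R_\eta(J)$. So all the meridians in the construction of $W_j$ are nontrivial in $\Gamma$. The zero surgeries, slice disk exteriors and solid tori used in it are then $\K$-acyclic, and $H_*(W_j;\K)=H_*(V;\K)$.

The $\FF$-homology of $V$ relative to a meridian is concentrated in degree $2$ and has dimension $2\nu$. So (1) follows from \eqref{strebel} and the Euler characteristic. If $\Gamma^{(h+1)}=1$, the $\ell_i$ are cycles over $\FF[\Gamma]$, and we may adjoin $\nu$ generators in degree $3$ to kill them. The same argument shows that the new complex has homology of dimension $\nu$, in degree $2$. So the $\ell_i$ are independent, which gives (2).

Part (3) is a case of \cite[Theorem 6.3]{CHL09} when $\FF=\Q$. In general, the $\ell_i$ and $d_i$ lift to classes whose intersection matrix is invertible over $\FF[\Gamma]$, so they form a basis of $H_2(W_j;\K)$. Any class in $H_2(W_j,\bdry W_j;\Sn)$ pairs with them into $\Sn$, so its image lies in their $\Sn$-span. Now apply \eqref{boundary}.
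\end{proof}

We use double anisotropy only through the next lemma.

\begin{lemma}\label{pole}
Let $(R,\eta)$ be doubly anisotropic, let $Y\subseteq A_0(R)$ be isotropic, and let $\beta\in\Q(t)$ represent $Bl(\eta,\eta)$. There is a nonzero $e\in\Q[t^{\pm1}]$, equal to $\bar e$ up to a unit, such that $e\,Bl(\eta,Y)=0$ and the denominator of $e\beta$ has a symmetric irreducible factor $q$.
\end{lemma}
\begin{proof}
Define $e$ by $Bl(\eta,Y)+Bl(Y,\eta)=e^{-1}\Q[t^{\pm1}]/\Q[t^{\pm1}]$. Choose one prime from each conjugate pair of nonsymmetric primes. Write $\eta=\eta_0+\eta_++\eta_-$, with the terms supported at the symmetric primes, the chosen primes and their conjugates. The elements $\eta_\pm$ have self-linking zero and are orthogonal to the symmetric part of $A_0(R)$.

If there is no such $q$, then $Bl(\eta_0,\eta_0)=Bl(\eta_0,x)+Bl(y,\eta_0)$ with $x,y$ in the symmetric part of $Y$. Averaging this equation with its conjugate replaces both $x$ and $y$ by $z=(x+y)/2$. Then $\eta_0-z$ has self-linking zero, and so do both terms of
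\[
\eta=(\eta_0-z+\eta_+)+(z+\eta_-).
\]
This contradicts double anisotropy.
\end{proof}

We next record what a relation among the $\mu_a$ implies. Let $1\le j\le n$, and let $\pi_1W_{j-1}\to\Gamma$ be any admissible map, sending the boundary meridians to $m_a$. Let $\eta_a,Y_a,\beta_a$ belong to the infection used to form $W_j$, taken over $\FF$, and let $e_a\neq0$ annihilate $Bl(\eta_a,Y_a)$. Suppose that $\sum\mu_ax_a=0$ in $H_1(W_j;\FF[\Gamma])$, with $x_a\in\FF[\Gamma]$. By Mayer--Vietoris and \eqref{induced} there are $y_a\in Y_a\otimes\FF[\Gamma]$ such that $\sum(\eta_a\otimes x_a+y_a)$ dies in $W_{j-1}$. By Lemma~\ref{tower}(3) this class has self-linking zero. Since $Y_a$ is isotropic, we obtain
\begin{equation}\label{relation}
\sum_a\epsilon_a\big(\bar x_a\beta_a(m_a)x_a+\bar x_aw_a+\bar w_ax_a\big)\in\FF[\Gamma],\qquad w_a\in e_a(m_a)^{-1}\FF[\Gamma].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{meridians}]
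We induct on $j$. For $j=0$ every meridian generates $A_0=\Gamma_0=\Z$, so admissibility and the conclusion $|r|=|s|$ hold. For the inductive step write $A'=A_{j-1}$, and take $e_a,q_a$ from Lemma~\ref{pole}. Every term of \eqref{relation} lies in $\K(A')*(\Gamma_{j-1}/A')$, and we will take its component in $\K(A')$.

If $\mu_a=0$, then \eqref{relation} gives $(e_a\beta_a)(m_a)\in\Q[A']$, which is false. So $\Gamma_j$ is admissible. Now suppose, in additive notation, that $\mu_ar-\mu_bsg=0$. Since $P_a=P_b$ we drop the subscripts on $\beta$, $e$ and $q$.

\emph{Case 1: $a\ne b$ or $g\notin A'$.} The component of \eqref{relation} in $\K(A')$ gives
\begin{equation}\label{two terms}
\epsilon_ar^2\beta(m_a)+\epsilon_bs^2\beta(m_b^g)\in e(m_a)^{-1}\Q[A']+e(m_b^g)^{-1}\Q[A'].
\end{equation}
So $(e\beta)(m_a)f(m_b^g)\in\Q[A']$ for some nonzero polynomial $f$. This is impossible if $m_a$ and $m_b^g$ are linearly independent. They are therefore dependent, and by induction $m_b^g=m_a^{\pm1}$. Since $\beta\equiv\bar\beta$, \eqref{two terms} becomes $(\epsilon_ar^2+\epsilon_bs^2)(e\beta)(m_a)\in\Q[A']$. Hence $\epsilon_ar^2+\epsilon_bs^2=0$. So $|r|=|s|$ and $\epsilon_a=-\epsilon_b$. In particular this case cannot occur with $a=b$.

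\emph{Case 2: $a=b$ and $g\in A'$.} Now \eqref{relation} gives
\[
(r-sg^{-1})(r-sg)\,(e\beta)(m_a)\in\Q[A'].
\]
Let $\alpha$ be a root of $q$. Every character $\psi:A'\to\mathbb C^\times$ with $\psi(m_a)=\alpha$ must satisfy $\psi(g)=(r/s)^{\pm1}$. If $g$ and $m_a$ were independent, $\psi(g)$ could be prescribed freely. So $g^u=m_a^w$ for some integers $u\ne0$ and $w$, and $\alpha^w=(r/s)^{\pm u}$ is rational. As $q$ is symmetric, $\alpha^{-1}$ is a Galois conjugate of $\alpha$. Therefore $\alpha^w=\alpha^{-w}=\pm1$, and $|r|=|s|$. We note for later use that if $\alpha$ is not a root of unity, then $w=0$ and $g=1$.
\end{proof}

\section{The proof of Theorem~\ref{torsion}}\label{torsion section}

Theorem~\ref{obstruction} misses the figure-eight knot because $\Delta_{-1}(t)$ factors once $t$ has a square root. By Lemma~\ref{capelli}, $\Delta_{-1}(-t)$ keeps a symmetric factor however many roots are adjoined. We introduce this sign by passing to a finite cover.

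Suppose that a nontrivial combination of the $P(K_k)$ is $(n.5)$-solvable, and construct $W_0,\dots,W_n$ as in Section~\ref{main section}. Put $\delta=t-1+t^{-1}$. It is irreducible over both choices of $\FF$.

\begin{lemma}\label{artin rees}
Let $\pi_1W_{j-1}\to\Gamma$ be admissible, with $\Gamma$ virtually nilpotent. Suppose that the Alexander module over $\FF$ of the base knot used to form $W_j$ is $\FF[t^{\pm1}]/(\delta^2)$, generated by $\eta$. Put $H=H_1(W_j;\FF[\Gamma])$. Then $\Gamma$ has a nilpotent normal subgroup $\Gamma^\circ$ of finite index such that, for $I=\ker(\FF[\Gamma]\to\FF[\Gamma/\Gamma^\circ])$ and large $i$, no $\mu_a$ lies in $HI^i$.
\end{lemma}
\begin{proof}
By Mal'cev's theorem, subgroups of the polycyclic group $\Gamma$ are closed in the profinite topology. Applying this to the subgroups $\langle m_a^6\rangle$, choose $\Gamma^\circ$ so that each $m_a$ has order divisible by $6$ in $\Gamma/\Gamma^\circ$.

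The augmentation ideal of a finitely generated nilpotent group has the Artin--Rees property \cite[Chapter 11]{Passman}. So if $H'$ is a finitely generated $\FF[\Gamma]$-module and $H''$ is a submodule, then $H''\cap H'I^i\subseteq H''I$ for large $i$. Hence each element of $\bigcap_iH'I^i$ is killed by an element of $1+I$. Taking $H'=\FF[\Gamma]/x\FF[\Gamma]$ with $x\in1+I$, and using the involution, shows that $1+I$ is an Ore set. Let $\Sn$ be the localization at this set. It maps to $\FF[\Gamma/\Gamma^\circ]$.

Suppose $\mu_a\in\bigcap_iHI^i$, so that $\mu_ax=0$ for some $x\in1+I$. By nonsingularity, $\beta=u/\delta^2$ with $u$ prime to $\delta$, and $Y$ consists of multiples of $\delta\eta$. So we may take $e=\delta$ in \eqref{relation}. Multiply that relation on the left by $\delta(m_a)\bar x^{-1}$ and on the right by $x^{-1}\delta(m_a)$. This gives
\[
u(m_a)\in\delta(m_a)\Sn+\Sn\delta(m_a).
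\]
Map to $\FF[\Gamma/\Gamma^\circ]$, and keep only the coefficients on the cyclic subgroup generated by $m_a$. We find that $\delta$ divides $u$ in $\FF[t]/(t^{6l}-1)$ for some $l\geq1$. This is false, since $\delta$ divides $t^6-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
\emph{Step 1: the groups.} For $1\le j\le n-1$ we replace $\Gamma_j$ by a virtually nilpotent group. Given $\Gamma_{j-1}$, apply Lemma~\ref{artin rees} with $\FF=\Q$. Let $A_j$ now be the image of $G$ in $H/HI^i$, and define $\Gamma_j$ from $A_j$ as before. The group $A_j$ is torsion-free, is finitely generated as a $\Z[\Gamma^\circ]$-module, and is killed by a power of the augmentation ideal. So the preimage of $\Gamma^\circ$ in $\Gamma_j$ is finitely generated and nilpotent. By the lemma, $\pi_1W_j\to\Gamma_j$ is admissible.

At the last stage let $G=\ker(\pi_1W_n\to\Gamma_{n-1})$, and define $A=H_1(G;\Q)$ and $\widehat\Gamma$ as in Section~\ref{main section}. The conclusions of Lemma~\ref{meridians} still hold for $j=n$. Apart from admissibility, its proof used the induction only to pass from the dependence of $m_a$ and $m_b^g$ in \eqref{two terms} to $m_b^g=m_a^{\pm1}$. Here we can argue directly. Take $e=q=t^2-3t+1$, and write $m_a=\xi^l$ and $m_b^g=\xi^{l'}$. The right side of \eqref{two terms} allows only simple poles in $\xi$. The terms on the left have $2|l|$ and $2|l'|$ double poles, so $|l|=|l'|$.

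Fix $a$, and let $L$ be the line through $\mu_a$. The roots of $q$ are not roots of unity. So by the two cases in the proof of Lemma~\ref{meridians}, only the identity of $\Gamma_{n-1}$ preserves $L$.

\emph{Step 2: the cover.} Modulo $2$, $t^2-3t+1$ equals $\delta$ up to a unit. By Lemma~\ref{artin rees} with $\FF=\Z/2$, the class $\mu_a$ survives in a finite quotient module of $H_1(G;\Z/2)$. So there is a character $\chi:G\to\{\pm1\}$ with $\chi(\mu_a)=-1$ whose stabilizer $\pi'\le\pi_1W_n$ has finite index $d$. Let $W'$ be the corresponding cover, and put $\Gamma'=\pi'/G$.

Push out the extension $G\to\pi'\to\Gamma'$ along the equivariant map $G\to A\times\{\pm1\}$. In the integral group ring of the result, identify the central element $-1$ with the scalar $-1$. We obtain a crossed product $\Omega=\Z[A]*\Gamma'$ with involution, in which $\Gamma'$ acts on $\Z[A]$ in the usual way. There is an involution-preserving map $\Z[\pi']\to\Omega$ sending $x\in G$ to $\chi(x)[x]$. Let $\K'$ be the skew field of $\Omega$.

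The ring $\Omega/2\Omega$ is the mod $2$ group ring of a subgroup of index $d$ in $\widehat\Gamma$. By Lemma~\ref{tower} with $\FF=\Z/2$, the homology of $W'$ over its skew field is concentrated in degree $2$ and has dimension $2\nu d$. After killing the $\nu d$ lifts of the $\ell_i$ it is still concentrated there, with dimension $\nu d$. These lifts are also cycles over $\Omega$, and they pair trivially, because $\pi_1(W_n)^{(n+1)}\subseteq[G,G]$.

Vectors over $\Omega$ which are independent modulo $2$ are independent, as one sees by dividing a relation by a power of $2$. So the Betti numbers over $\K'$ are at most those modulo $2$. By the Euler characteristic, both statements about homology hold over $\K'$. Hence the lifts of the $\ell_i$ span a Lagrangian in $H_2(W';\K')$.

\emph{Step 3: the contradiction.} Let $\Delta_k$ be the Alexander polynomial of $K_a$. By Lemma~\ref{capelli}, $p=\Delta_k(-\mu_a)$ lies in a symmetric maximal ideal $\p$ of $\Q[L]$. Since $\Delta_k$ is irreducible, $p$ is a uniformizer at $\p$. Form $D$ as in Subsection~\ref{ring}, using the $\Gamma'$-conjugates of $L$. Let $\Rn$ be the Nagata localization of the crossed product $D*\Gamma'\supseteq\Omega$. By Lemma~\ref{lagrangian}, $H_1(\bdry W';\Rn)$ has a Lagrangian.

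The boundary of $W'$ consists of $d$ copies of each $M(K_b)$. By \eqref{support}, a copy contributes to $H_1(\bdry W';\Rn)$ only if the class of its meridian in $A$ is $\Gamma'$-conjugate into $L$. Since $L$ has trivial stabilizer in $\Gamma_{n-1}$, this happens for at most one copy of each $M(K_b)$. For $b=a$ that copy has $t\mapsto-\mu_a$, and contributes $\Rn/p\Rn$.

For $b\ne a$, Step 1 shows that such a copy has $t\mapsto\pm\mu_a^{\pm1}$ and $\epsilon_b=-\epsilon_a$. So $K_b$ has Alexander polynomial $\Delta_l$ with $l\ne k$. The roots of $\Delta_l$ satisfy $t+t^{-1}=2-1/l>0$, so both $\Delta_l(t)$ and $\Delta_l(-t)$ are prime to $\Delta_k(-t)$. This copy therefore contributes nothing.

Thus $H_1(\bdry W';\Rn)=\Rn/p\Rn$, which is simple by (N3). A nonsingular form on a simple module has no Lagrangian. This contradiction completes the proof.
\end{proof}

\end{document}
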